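# The Akemann–Basile Pfaffian formula from one cofactor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Basile expressed the eigenvalue integrals of the non-Hermitean symplectic and chiral symplectic ensembles, with any number of mass insertions, as Pfaffians of a single kernel. We give a one-page proof. Integrating the first-column expansion of a Vandermonde determinant gives a linear identity that contains a free polynomial. Three choices of this polynomial give the normalisation, the formula for an even number of masses, and the formula for an odd number. The Hermitean limit follows as a short corollary.

## 1. The theorem and its earlier proofs

### 1.1 Statement

Put $s(z)=z$ in the non-chiral case and $s(z)=z^2$ in the chiral case. Let $w$ be a real weight on $\mathbb C$ with $\int |z|^j|w(z)|\,d^2z<\infty$ for all $j\ge 0$. For eigenvalues $z_1,\dots,z_N\in\mathbb C$ and masses $m_1,\dots,m_M\in\mathbb C$, write

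$$a_i=s(z_i),\qquad b_i=s(\bar z_i),\qquad \mu_l=s(m_l).$$

The $\mu_l$ are assumed distinct, and $\Delta_M(\mu)=\prod_{i<j}(\mu_j-\mu_i)$. For $0\le k\le N$, the integral to be computed is

$$
\mathcal A^{(M)}_{k,N}=\int \mathcal J\,\prod_{i=1}^N\Big[w(z_i)\prod_{l=1}^M(\mu_l-a_i)(\mu_l-b_i)\Big]\,d^2z_{k+1}\cdots d^2z_N,
$$

where

$$
\mathcal J=\prod_{i<j}|a_i-a_j|^2\,|a_i-b_j|^2\ \prod_i|a_i-b_i|^2 .
$$

On polynomials $G(a,b)$ define the linear functional

$$
L[G]=\int G\big(s(z),s(\bar z)\big)\,\big(s(\bar z)-s(z)\big)\,w(z)\,d^2z, \tag{1}
$$

and on polynomials in one variable define the skew product

$$
\langle f,g\rangle=L\big[f(a)g(b)-f(b)g(a)\big]. \tag{2}
$$

For polynomials with real coefficients, as used in [1], this is the skew product of [1]. In the chiral case the polynomial variable is $z^2$.

Let $q_0,q_1,\dots$ be monic skew-orthogonal polynomials. That is, $\deg q_j=j$ and

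$$
\langle q_{2i+1},q_{2j}\rangle=r_i\delta_{ij},\qquad \langle q_{2i},q_{2j}\rangle=\langle q_{2i+1},q_{2j+1}\rangle=0,\qquad r_i\ne0. \tag{3}
$$

Set

$$
\rho_R=\prod_{i=0}^{R-1}r_i,\qquad
\kappa_R(t,t')=\sum_{i=0}^{R-1}\frac{q_{2i+1}(t)q_{2i}(t')-q_{2i}(t)q_{2i+1}(t')}{r_i}.
$$

For a list $u=(u_1,\dots,u_p)$ let

$$
\Theta_R(u)=\big(\kappa_R(u_i,u_j)\big)\quad(p\text{ even}),\qquad
\Theta_R(u)=\begin{pmatrix}\kappa_R(u_i,u_j)&q_{2R}(u_i)\\-q_{2R}(u_j)&0\end{pmatrix}\quad(p\text{ odd}).
$$

**Theorem 1** (Akemann–Basile [1, Theorem 1]). *With $R=N+\lfloor M/2\rfloor$,*

$$
\mathcal A^{(M)}_{k,N}=\frac{(-1)^{\lfloor M/2\rfloor}(N-k)!\,\rho_R}{\Delta_M(\mu)}\ \prod_{h=1}^k w(z_h)(b_h-a_h)\ \operatorname{Pf}\Theta_R(a_1,b_1,\dots,a_k,b_k,\mu_1,\dots,\mu_M).
$$

### 1.2 Earlier proofs

The non-chiral case $M=0$ is due to Kanzieper [2]. Akemann [3] treated the chiral ensemble with masses in conjugate pairs.

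The original proof of Theorem 1 in [1] expands a determinant over all permutations of $2N+M$ indices. It classifies the permutations that survive integration, counts their multiplicities, and reassembles them into a Pfaffian. Odd $M$ needs a further counting argument.

The simplest proof I know in the literature is that of Kieburg and Guhr [4]. It is written for averages of characteristic polynomials, and it gives Theorem 1 when the fixed eigenvalues are treated as extra masses. After the integrand has been written as a Vandermonde determinant, it uses:

1. an extension of de Bruijn's integration formula [5] to determinants with unintegrated columns, proved separately in [6, Appendix C.2] (see also [7]);
2. the Schur complement formula for Pfaffians;
3. a change of basis that turns the inverse moment matrix into $\kappa_R$;
4. for odd $M$, an auxiliary mass that is sent to infinity.

That method also handles ratios of characteristic polynomials, which are not part of Theorem 1 and are not treated here. Related Pfaffian formulas have been obtained from Grassmann integrals or free fermions together with Wick's theorem [8, 9]. The 2026 paper [10] refers to [1, 4, 7] for the Pfaffian formulas for products.

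### 1.3 What is new

The theorem is known, and the contribution here is the proof. The four ingredients above are replaced by one linear identity, (6) below, which is a cofactor expansion integrated term by term. I have not found this argument in the literature.

The proof has no sum over permutations, no matrix inversion, no anticommuting variables and no limit. It covers all $N$, $k$ and $M$ in both ensembles, with all signs and constants. The only facts it uses without proof are the Vandermonde determinant, the elementary rules for determinants, and the expansion of a $2\ell\times2\ell$ Pfaffian along its first row or last column:

$$
\operatorname{Pf}A=\sum_{j=2}^{2\ell}(-1)^{j}A_{1j}\operatorname{Pf}A^{(1,j)}=\sum_{j=1}^{2\ell-1}(-1)^{j-1}A_{j,2\ell}\operatorname{Pf}A^{(j,2\ell)}. \tag{4}
$$

Here $A^{(i,j)}$ is $A$ without rows and columns $i$ and $j$, and the empty Pfaffian is $1$. Formula (4) is the definition of the Pfaffian as a sum over pairings, with the terms grouped by the partner of the first or last index.

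Several ideas are borrowed. Absorbing the masses into the Vandermonde determinant is the first step of both [1] and [4]. The reproducing property of $\kappa_R$, rechecked below, is standard [11, Section 2]. Reproducing kernels drive Dyson's integration theorem [12] and Rosengren's proofs for unitary ensembles [13]. Recognising a Pfaffian by its first-row recursion is the device in Gaudin's proof of Wick's theorem [14].

## 2. Proof of Theorem 1

In the Lemma and the Proposition, $L$ may be any linear functional on $\mathbb C[a,b]$, with skew product (2), and $a_i,b_i$ are independent variables. Let $L_i$ denote $L$ acting on the pair $(a_i,b_i)$. The $L_i$ commute, as one sees on monomials. Put

$$
V(v_1,\dots,v_d)=\prod_{i<j}(v_i-v_j)=\det\big[v_i^{\,d-j}\big]_{i,j=1}^d .
$$

For $u=(u_1,\dots,u_p)$ define

$$
F_n(u)=\frac1{n!}\,L_1\cdots L_n\,V(a_1,b_1,\dots,a_n,b_n,u_1,\dots,u_p),\qquad F_{-1}=0. \tag{5}
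$$

Write $u^{(j)}$ for the list $u$ with its $j$th entry removed.

**Lemma.** *Let $d=2n+p\ge1$. Let $f(t)$ be a polynomial of degree at most $d-1$, and let $c$ be its coefficient of $t^{d-1}$. Then*

$$
c\,F_n(u)=\big\langle f,\;F_{n-1}(\,\cdot\,,u)\big\rangle+\sum_{j=1}^p(-1)^{j-1}f(u_j)\,F_n(u^{(j)}). \tag{6}
$$

*Proof.* Replace the first column of $[v_i^{\,d-j}]$ by $(f(v_i))_i$. This multiplies the determinant by $c$, because the lower powers already occur in the other columns. Expanding along the new column gives

$$
c\,V(v)=\sum_{j=1}^d(-1)^{j-1}f(v_j)\,V(v^{(j)}).
$$

Take $v=(a_1,b_1,\dots,a_n,b_n,u)$ and apply $\frac1{n!}L_1\cdots L_n$. The left side becomes $cF_n(u)$. The terms that omit an entry of $u$ give the sum in (6).

Let $v'$ be the list of all pairs other than $(a_i,b_i)$. The two terms that omit $a_i$ or $b_i$ add up to

$$
f(a_i)\,V(v',b_i,u)-f(b_i)\,V(v',a_i,u),
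$$

since moving a variable past whole pairs costs no sign. Applying $L_1\cdots L_n$ to this gives $(n-1)!\,\langle f,F_{n-1}(\cdot,u)\rangle$. Sum over the $n$ values of $i$ and divide by $n!$. ∎

**Proposition.** *Assume (3). If $2n+p$ equals $2R$ or $2R+1$, then*

$$F_n(u_1,\dots,u_p)=\rho_R\operatorname{Pf}\Theta_R(u). \tag{7}$$

*Proof.* We use (6) three times.

**(i) No free variables: $f=q_{2n-1}$.** Take $p=0$ and $n\ge1$, so $c=1$. By (5), $F_{n-1}(t)$ equals $F_{n-1}(\varnothing)\,q_{2n-2}(t)$ plus terms of lower degree. Hence (6) and (3) give

$$F_n(\varnothing)=r_{n-1}F_{n-1}(\varnothing).$$

Since $F_0(\varnothing)=1$, we get $F_R(\varnothing)=\rho_R$. This is (7) for $p=0$.

In the other two steps we apply (6) with $2n+p=2R+1$. Then $F_{n-1}(\cdot,u)$ has degree at most $2R-1$. Every polynomial $g$ of degree at most $2R-1$ satisfies

$$
\langle\kappa_R(u_0,\cdot\,),g\rangle=-g(u_0),\qquad \langle q_{2R},g\rangle=0, \tag{8}
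$$

because by (3) both identities hold on the basis $q_0,\dots,q_{2R-1}$.

**(ii) An even number of free variables: $f=\kappa_R(u_0,\cdot\,)$.** Here $c=0$, so (6) and (8) give

$$
F_{n-1}(u_0,u_1,\dots,u_p)=\sum_{j=1}^p(-1)^{j-1}\kappa_R(u_0,u_j)\,F_n(u^{(j)}).
$$

This is the first-row recursion (4) for $\operatorname{Pf}\Theta_R(u_0,\dots,u_p)$. Keep $R$ fixed and start from (i). Induction on the length of the list proves (7) for all lists of even length.

**(iii) An odd number of free variables: $f=q_{2R}$.** Here $c=1$, so (6), (8) and (ii) give

$$
F_n(u)=\sum_{j=1}^p(-1)^{j-1}q_{2R}(u_j)\,\rho_R\operatorname{Pf}\Theta_R(u^{(j)}).
$$

This is the last-column expansion (4) of $\rho_R\operatorname{Pf}\Theta_R(u)$. ∎

*Proof of Theorem 1.* Take $L$ as in (1), with $a_i=s(z_i)$ and $b_i=\bar a_i$. Grouping the factors of $V$ gives

$$
V(\mu)\ \mathcal J\prod_{i,l}(\mu_l-a_i)(\mu_l-b_i)=V(a_1,b_1,\dots,a_N,b_N,\mu)\prod_{i=1}^N(b_i-a_i). \tag{9}
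$$

Multiply by $\prod_i w(z_i)$ and integrate over $z_{k+1},\dots,z_N$. Reordering pairs does not change $V$, so

$$
V(\mu)\,\mathcal A^{(M)}_{k,N}=(N-k)!\ \prod_{h=1}^kw(z_h)(b_h-a_h)\ F_{N-k}(a_1,b_1,\dots,a_k,b_k,\mu).
$$

Now apply (7), with $2n+p=2N+M$, and use

$$V(\mu)=(-1)^{M(M-1)/2}\Delta_M(\mu)=(-1)^{\lfloor M/2\rfloor}\Delta_M(\mu).\qquad∎$$

## 3. The Hermitean limit

The second theorem of [1] describes what happens when the weight concentrates on the real axis. Since the Proposition holds for a general functional, we can take the limit first and evaluate afterwards. The row and column operations of [1] and its convergence analysis of the $q_j$ are then not needed.

Write $z=x+iy$, and let $w_\tau$ be weights as in Section 1.1. The hypothesis in [1] is $|z-\bar z|^2w_\tau(z)\to\delta(y)\,\hat w(x)$, and it is applied there to polynomial integrands. We state it precisely. Let $\mathcal T$ be a vector space of test functions on $\mathbb C$ that contains $1$ and is closed under multiplication by $z$ and $\bar z$. Examples are the polynomials in $z,\bar z$, and the continuous functions of polynomial growth. Assume that

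$$
\lim_{\tau\to1}\int_{\mathbb C}\varphi(z)\,|z-\bar z|^2w_\tau(z)\,d^2z=\int_{\mathbb R}\varphi(x)\,\hat w(x)\,dx\qquad(\varphi\in\mathcal T), \tag{10}
$$

with all integrals absolutely convergent. Define

$$
\hat L[G]=\int_{\mathbb R}(\partial_aG)\big(s(x),s(x)\big)\,s'(x)^2\,\hat w(x)\,dx .
$$

Its skew product (2) is

$$\int_{\mathbb R}(f'g-fg')\big(s(x)\big)\,s'(x)^2\,\hat w(x)\,dx,$$

which is the skew product of the symplectic, respectively chiral symplectic, ensemble with real eigenvalues. As in [1], let $\hat q_j$ be its monic skew-orthogonal polynomials, with norms $\hat r_j\neq0$. Hats denote the objects of Sections 1 and 2 built from $\hat L$.

Define the matrix $\Omega_R$ as follows. Start from

$$\hat\Theta_R\big(s(\xi_1),s(x_1),\dots,s(\xi_k),s(x_k),\mu_1,\dots,\mu_M\big).$$

For each $h\le k$, differentiate row and column $2h-1$ with respect to $\xi_h$, and then set $\xi_h=x_h$. This is the matrix $\overline\Omega_R$ of [1]. In particular, with $K(x,x')=\hat\kappa_R(s(x),s(x'))$, its $2\times2$ eigenvalue blocks are

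$$
\begin{pmatrix}\partial_1\partial_2K&\partial_1K\\ \partial_2K&K\end{pmatrix}(x_i,x_j).
$$

**Theorem 2** (cf. [1, Theorem 2]). *Assume (10), and let $R=N+\lfloor M/2\rfloor$. Then*

$$
\lim_{\tau\to1}\mathcal A^{(M)}_{k,N}=\frac{(-1)^{\lfloor M/2\rfloor}(N-k)!\,\hat\rho_R}{\Delta_M(\mu)}\ \prod_{h=1}^k\delta(y_h)\,s'(x_h)\,\hat w(x_h)\ \operatorname{Pf}\Omega_R ,
$$

*in the sense of integration against $\varphi_1(z_1)\cdots\varphi_k(z_k)$ with $\varphi_h\in\mathcal T$.*

*Proof.* Let $G=(a-b)H$ with $H$ a polynomial. For both choices of $s$ we have $s(z)-s(\bar z)=s'(x)(z-\bar z)$. Therefore

$$
G\big(s(z),s(\bar z)\big)\big(s(\bar z)-s(z)\big)=H\big(s(z),s(\bar z)\big)\,s'(x)^2\,|z-\bar z|^2 .
$$

On the diagonal $a=b$ we have $H=\partial_aG$. So (10) gives, against any $\varphi\in\mathcal T$,

$$
G\big(s(z),s(\bar z)\big)\big(s(\bar z)-s(z)\big)\,w_\tau(z)\ \longrightarrow\ \delta(y)\,(\partial_aG)\big(s(x),s(x)\big)\,s'(x)^2\,\hat w(x). \tag{11}
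$$

The polynomial $V(a_1,b_1,\dots,a_N,b_N,\mu)$ in (9) does not depend on $\tau$ and is divisible by $\prod_i(a_i-b_i)$. It is therefore a finite linear combination of products $\prod_iG_i(a_i,b_i)$ with each $G_i$ of the above form. Apply (11) to each factor, with test function $\varphi_i$ for $i\le k$ and $1$ for $i>k$. This gives

$$
V(\mu)\,\mathcal A^{(M)}_{k,N}\ \longrightarrow\ (N-k)!\prod_{h=1}^k\Big[\delta(y_h)\,s'(x_h)^2\,\hat w(x_h)\,\partial_{a_h}\Big]\ \hat F_{N-k}(a_1,b_1,\dots,a_k,b_k,\mu)\Big|_{a_h=b_h=s(x_h)} .
$$

By the Proposition applied to $\hat L$, we have $\hat F_{N-k}=\hat\rho_R\operatorname{Pf}\hat\Theta_R$. Each term of the Pfaffian contains the index $2h-1$ exactly once, so $\partial_{a_h}$ acts by differentiating that row and column. One factor $s'(x_h)$ converts $\partial_{a_h}$ into $\partial_{\xi_h}$, which produces $\Omega_R$. Dividing by $V(\mu)$ finishes the proof. ∎

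**Remark 1 (the chiral constant).** In the chiral case our prefactor is $2x_h\hat w(x_h)$, where [1] prints $x_h\hat w(x_h)$. The factor $2$ is needed. For $N=k=1$ and $M=0$, directly from (10),

$$\mathcal A=|z^2-\bar z^2|^2w_\tau\ \longrightarrow\ 4x^2\,\hat w(x)\,\delta(y),$$

while $\hat\rho_1\operatorname{Pf}\Omega_1=2x$.

**Remark 2 (convergence of the ingredients).** The use of (11) above also shows that $F_n(u)\to\hat F_n(u)$ for every $n$ and $u$. By (7),

$$
r_n=\frac{F_{n+1}(\varnothing)}{F_n(\varnothing)},\qquad q_{2n}(t)=\frac{F_n(t)}{F_n(\varnothing)},\qquad \kappa_{n+1}(t,t')=\frac{F_n(t,t')}{F_{n+1}(\varnothing)} .
$$

Hence the norms, polynomials and kernels appearing in the formula of Theorem 1 converge to their real-line counterparts.

## References

1. G. Akemann and F. Basile, *Massive partition functions and complex eigenvalue correlations in matrix models with symplectic symmetry*, Nucl. Phys. B 766 (2007) 150; arXiv:math-ph/0606060.
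2. E. Kanzieper, *Eigenvalue correlations in non-Hermitean symplectic random matrices*, J. Phys. A 35 (2002) 6631.
3. G. Akemann, *The complex Laguerre symplectic ensemble of non-Hermitian matrices*, Nucl. Phys. B 730 (2005) 253.
4. M. Kieburg and T. Guhr, *A new approach to derive Pfaffian structures for random matrix ensembles*, J. Phys. A 43 (2010) 135204; arXiv:0912.0658.
5. N. G. de Bruijn, *On some multiple integrals involving determinants*, J. Indian Math. Soc. 19 (1955) 133.
6. M. Kieburg and T. Guhr, *Derivation of determinantal structures for random matrix ensembles in a new way*, J. Phys. A 43 (2010) 075201.
7. G. Akemann, M. Kieburg and M. J. Phillips, *Skew-orthogonal Laguerre polynomials for chiral real asymmetric random matrices*, arXiv:1005.2983.
8. H.-J. Sommers and W. Wieczorek, *General eigenvalue correlations for the real Ginibre ensemble*, arXiv:0806.2756.
9. A. Orlov, *Deformed Ginibre ensembles and integrable systems*, arXiv:1210.1123.
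10. G. Akemann, G. Angermann, M. Kieburg and A. Padellaro, *Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory*, arXiv:2603.29510.
11. G. Akemann, M. Ebke and I. Parra, *Skew-orthogonal polynomials in the complex plane and their Bergman-like kernels*, arXiv:2103.12114.
12. F. J. Dyson, *Correlations between eigenvalues of a random matrix*, Commun. Math. Phys. 19 (1970) 235.
13. H. Rosengren, *Multivariable Christoffel–Darboux kernels and characteristic polynomials of random Hermitian matrices*, SIGMA 2 (2006) 085; arXiv:math/0606391.
14. M. Gaudin, *Une démonstration simplifiée du théorème de Wick en mécanique statistique*, Nucl. Phys. 15 (1960) 89.
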